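\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{A covariant mass-to-horizon relation: entropic cosmology on the past light cone and its distance from $\Lambda$CDM on all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this letter, we carry the entropic cosmology based on the mass-to-horizon relation $M=\gamma\frac{c^2}{G}L^n$ beyond homogeneous backgrounds. We take the horizon of each event to be the maximal-area section of its past light cone. This gives covariant and retarded field equations with no preferred frame and no new parameter. For anti-trapped horizons, without any symmetry, we show that the entropy increases, that the entropic force on matter is bounded by the energy transfer, and that only $n=3$ conserves matter. We prove that a flat Universe keeps a positive density and ends in a de Sitter phase if and only if $1<n\le3$. In this whole range, the linear gravitational potential of pressureless matter is bounded uniformly in time and wavenumber. Finally, if the entropic term has created a fraction $\mu\le0.05$ of the present matter, then $H^2$ is within a fraction $\mu$ of its $\Lambda$CDM value, and the potential differs from that of $\Lambda$CDM by at most $3\mu$ times its initial amplitude, on all scales. This bound also covers the expansion histories of the original Hubble-horizon models with $n\le3$. We show that no such bound holds for their recently proposed local completion.
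\end{abstract}

\maketitle

\section{Introduction}

Bekenstein entropy \cite{Bek} and Hawking temperature \cite{Haw} turn a horizon into a thermodynamic system. Entropic cosmology \cite{EFS,KK} assigns them to the Hubble horizon $L=c/H$, and adds the resulting entropic force to the Friedmann equations as a source of acceleration.

Gohar and Salzano observed that this force is fixed by the mass-to-horizon relation (MHR), and proposed $M=\gamma c^2L^n/G$ \cite{GS1,GS}. They found that $n=3$ reproduces the $\Lambda$CDM background, and that other values of $n$ fit the geometrical data equally well if $\gamma$ is small. They expected the same closeness for perturbations, but left the question open. The MHR has also been used to modify gravity while keeping matter conserved \cite{PGS,Goh}. That is a different class of models, which we do not consider.

The open question rests on a prior one: what is $L$ in a Universe that is not homogeneous? Two answers have been given for these models.

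First, one can assume that the entropic term is smooth inside the horizon. Denkiewicz and Gohar did so in their analysis of growth data \cite{DG}. This does not define a relativistic theory.

Second, one can replace $H$ by the local expansion $\Theta/3$ of the matter flow. Denkiewicz and Ali \cite{DA}, extending \cite{Zim}, obtained in this way a closed relativistic perturbation theory. Their numerical solutions depend strongly on scale, and for $n=2.8$ the matter contrast declines on small scales. In this approach $L$ is no longer the size of any horizon. The same is true of vacuum models with energy transfer along the matter flow \cite{WDW,Wang}, which keep matter geodesic but do not impose an MHR away from the background.

In this work, we let $L$ be the radius of an actual horizon, the maximal-area section of the past light cone. We obtain a general spacetime version of the $n=3$ equivalence together with its converse, the exact range of admissible $n$, linear stability throughout that range, and an explicit bound on the distance from $\Lambda$CDM that holds on all scales.

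The surface we use is Bousso's holographic screen \cite{Bou}. Its area law is due to Bousso and Engelhardt \cite{BE}, and Hellaby \cite{Hel} showed that in spherical symmetry it measures the enclosed mass. Cosmological terms that depend on the causal past appear in \cite{ADGS,BS}. Li, Lin and Wang \cite{LLW} perturbed holographic dark energy by perturbing the future event horizon, which is the closest precedent for our linear calculation. To our knowledge, the theory below and the results on its dynamics are new.

In Sec.~II we recall the entropic force models. In Sec.~III we define the covariant MHR. We study its homogeneous solutions in Sec.~IV and its perturbations in Sec.~V. Sec.~VI discusses particular values of $n$, and Sec.~VII concludes. We set $c=\hbar=k_B=1$.

\section{Entropic Force Models}

Let a horizon of radius $L$ have mass $M(L)$ and temperature $T=1/(2\pi L)$. The Clausius relation gives $dS=2\pi L\,dM$, and the entropic force is $F=-T\,dS/dL=-dM/dL$. Writing the pressure $F/(4\pi L^2)$ as $-\rho_e$, we obtain a cosmological term
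\be
\Lambda(L)\equiv8\pi G\rho_e=\frac{2G}{L^2}\frac{dM}{dL}. \label{Lam}
\ee
For $M=\gamma L^n/G$, with $\gamma,n>0$, one has $S\propto L^{n+1}$ and $\Lambda=2n\gamma L^{n-3}$. The second model of \cite{GS} replaces the factor $2n$ by $3n-1$, which for $n>1/3$ only rescales $\gamma$.

In a flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) Universe the equations are
\be
3H^2=8\pi G\rho+\Lambda,\qquad \dot H=-4\pi G(\rho+p), \label{Fr}
\ee
where \cite{GS} takes $L=1/H$. They imply
\be
\dot\rho+3H(\rho+p)=-\dot\rho_e. \label{cont}
\ee
In the first model of \cite{GS}, and in \cite{DA}, this transfer is shared between matter and radiation in proportion to $\rho_i+p_i$. Then $\rho_r^{1/4}/\rho_m^{1/3}$ is constant, so the mixture is a fluid with a fixed equation of state $p(\rho)$ and $0\le p\le\rho/3$.

The fits of \cite{GS} integrate an equation for $\dot\rho_e$, with the present value of $\rho_e$ as an initial condition. Their solutions therefore contain an integration constant,
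\be
\rho_e=\rho_\Lambda+\rho_n,\qquad \rho_n=\frac{n\gamma}{4\pi G}L^{n-3}. \label{two}
\ee
This amounts to adding a term proportional to $L^3$ to the MHR. To cover both cases we allow any smooth increasing $M(L)$, and define
\be
\nu=-\frac{d\ln\Lambda}{d\ln L},\qquad \Omega_e=\frac{\Lambda}{3H^2}.
\ee
For the pure power law, $\nu=3-n$.

\section{A covariant mass-to-horizon relation}

Consider a spacetime obeying the null energy condition. From an event $O$, send out past-directed null geodesics with tangent $\kappa^\alpha$ and affine parameter $\lambda$. Let $D$ be the area distance, so that a bundle of solid angle $d\Omega$ has cross-section $dA=D^2d\Omega$. By the Raychaudhuri equation,
\be
\frac{d^2D}{d\lambda^2}=-\frac12\left(R_{\alpha\beta}\kappa^\alpha\kappa^\beta+\sigma_{\alpha\beta}\sigma^{\alpha\beta}\right)D\le0
\ee
up to the first conjugate point, where $\sigma_{\alpha\beta}$ is the shear. We assume that, on every generator, $D$ reaches a maximum $D_*$ with $d^2D/d\lambda^2<0$. The maximum is unique by concavity. By the implicit function theorem, its position depends smoothly on the direction, on $O$ and on the metric. These points form an immersed spacelike sphere, the \textit{screen} of $O$. We define
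\be
A(O)=4\pi L(O)^2=\oint D_*^2\,d\Omega. \label{A}
\ee
Since $D^2d\Omega$ does not depend on the frame at $O$, $L$ is a scalar. It depends only on the geometry along the past light cone.

We postulate the field equations
\be
G_{\alpha\beta}+\Lambda(L)\,g_{\alpha\beta}=8\pi G\,T_{\alpha\beta}, \label{field}
\ee
with $\Lambda(L)$ given by Eq.~(\ref{Lam}). The Bianchi identity gives $\nabla^\alpha T_{\alpha\beta}=\nabla_\beta\rho_e$, so the exchange of energy and momentum is fixed by the gradient of $A$.

This gradient can be found exactly. Move $O$ along a vector $\xi$, and let $J$ be the resulting variation of a generator, with $J=\xi$ at $\lambda=0$. All the geodesics involved are null, so
\be
\frac{d}{d\lambda}\,g(J,\kappa)=g(\nabla_J\kappa,\kappa)=\frac12\nabla_J\,g(\kappa,\kappa)=0.
\ee
The displacement $V$ of the screen equals $J$ plus a multiple of $\kappa$. Hence $g(V,\kappa)=g(\xi,\kappa)|_O$.

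Let $\ell$ be the other null normal of the screen, future-directed and normalized by $g(\kappa,\ell)=1$. The normal part of $V$ is $g(V,\kappa)\ell+g(V,\ell)\kappa$. The expansion $\theta_\kappa=2\,d\ln D/d\lambda$ vanishes on the screen, so the first variation of area gives
\be
\nabla^\alpha A=\oint\theta_\ell\;\kappa^\alpha|_O\;dA. \label{grad}
\ee

The screen is \textit{anti-trapped} if $\theta_\ell>0$, as it is in the FLRW solutions of Sec.~IV and in small smooth deformations of them. Then Eq.~(\ref{grad}) is a positive superposition of all past null directions, and $\nabla^\alpha A$ is past-directed and timelike. This has three consequences.

\textit{In any connected region whose screens are anti-trapped: (1.) $L$ and $S$ increase along every future-directed causal curve; (2.) pressureless matter with four-velocity $u^\alpha$ obeys}
\be
\rho\,\big|u^\beta\nabla_\beta u^\alpha\big|\le\big|\nabla_\alpha(\rho u^\alpha)\big|; \label{force}
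\ee
\textit{(3.) $T_{\alpha\beta}$ is conserved if and only if $M=M_0+\gamma L^3/G$, with constants $M_0$ and $\gamma$, over the range of $L$ attained.}

Item (1.) is the area law of \cite{BE}, in the form that Eq.~(\ref{grad}) gives for light cones. For (2.), the two sides of Eq.~(\ref{force}) are the magnitudes of the parts of $\nabla^\alpha\rho_e$ orthogonal and parallel to $u^\alpha$, and this vector is timelike or zero. For (3.), $\nabla_\alpha L$ never vanishes, so conservation is equivalent to $d\Lambda/dL=0$. Integrating Eq.~(\ref{Lam}) gives the stated MHR.

Equation~(\ref{force}) involves no perturbative expansion. It says that the non-geodesic acceleration never exceeds the fractional rate of matter creation.

\section{Covariant Entropic Force Models}

Take a flat FLRW Universe with conformal time $\eta$. We write $\cH=aH$, $N=\ln a$ and $\epsilon=-\dot H/H^2$, and assume $H,\epsilon>0$. The past light cone of an event at time $\eta$ has radius $a(\tilde\eta)(\eta-\tilde\eta)$ at time $\tilde\eta$. This is stationary when
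\be
\eta=\eta_+(\tilde\eta)\equiv\tilde\eta+\frac{1}{\cH(\tilde\eta)},\qquad \frac{d\eta_+}{d\tilde\eta}=\epsilon(\tilde\eta). \label{plus}
\ee
So there is at most one screen time $\eta_s$. A subscript $s$ will denote evaluation at that time. With $\chi=\eta-\eta_s$, we have
\be
\chi=\frac{1}{\cH_s},\qquad L=\frac1{H_s},\qquad \frac{dL}{d\eta}=a_s, \label{Ls}
\ee
and $\theta_\ell\propto\cH_s+1/\chi>0$. Integrating Eq.~(\ref{plus}) from $\eta_s$ to $\eta$ gives
\be
\frac{d\ln L}{dN}=\frac1{\cH\chi}=\frac1\chi\int_{\eta_s}^{\eta}\epsilon\,d\tilde\eta. \label{mean}
\ee

The background equations are thus Eqs.~(\ref{Fr}), with the Hubble radius in $\Lambda$ evaluated at the retarded time $\eta_s$. For $n\neq3$ and the same function $M(L)$, they differ from those of \cite{GS}.

Nevertheless, \textit{every expansion history of \cite{GS} is an exact solution of Eq.~(\ref{field}) for a suitable MHR, at all times when its screen exists}. Indeed, $L(\eta)$ is strictly increasing, so the given $\Lambda(\eta)$ can be written as a function of $L$, and Eq.~(\ref{Lam}) then defines $M(L)$. During matter domination $L=8/(27H)$, so in that limit the power law is kept and only $\gamma$ is rescaled.

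We now solve the forward problem. As initial data we give an expansion history with $H,\epsilon>0$ on $[\eta_i,\eta_1]$, where $\eta_1=\eta_+(\eta_i)$, such that $\rho(\eta_1)>0$. We impose Eqs.~(\ref{Fr}) for $\eta\ge\eta_1$, with $0\le p(\rho)\le\rho/3$.

\textit{For $M=\gamma L^n/G$ with $n\le3$, there is a unique solution for all future times, and it has $\rho>0$. If $1<n\le3$ it tends to de Sitter space, with}
\be
H_\infty=\left(\frac{2n\gamma}{3}\right)^{1/(n-1)}. \label{dS}
\ee
\textit{If $n\le1$, then $H\to0$. If $n>3$, then $\rho$ reaches zero in a finite time.}

To prove this, set $\eta_{j+1}=\eta_+(\eta_j)$. On $[\eta_j,\eta_{j+1}]$, $\Lambda$ is fixed by the previous interval, and Eqs.~(\ref{Fr}) are ordinary differential equations. As long as $\rho>0$, $H$ decreases and satisfies $3H^2>\Lambda>0$. The interval is completed at finite $a$, since otherwise the elapsed conformal time $\int da/(a^2H)$ would exceed $1/\cH_j$. Since $\epsilon\le2$, we also have $\cH\ge\cH_j\,a_j/a$, and therefore
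\be
1=\cH_j\int_{N_j}^{N_{j+1}}\frac{dN}{\cH}\le\frac{a_{j+1}}{a_j}-1.
\ee
The scale factor at least doubles at each step. So, unless $\rho$ vanishes, $a$, $a_s$ and $t$ all tend to infinity, and $H$ decreases to a limit $H_\infty\ge0$.

If $H_\infty>0$, then $\rho$ converges. Its limit is zero, because $\dot H\le-4\pi G\rho$ is integrable. Hence $3H_\infty^2=\Lambda(1/H_\infty)$, that is, $H_\infty^{n-1}=2n\gamma/3$.

Let $n\le3$. Then $\dot\rho_e\le0$, so $a^4\rho$ is nondecreasing by Eq.~(\ref{cont}), and $\rho$ stays positive. Since $L<1/H$, we have $3H^2>\Lambda(L)\ge\Lambda(1/H)$, or
\be
H^{n-1}>2n\gamma/3.
\ee
For $n>1$ this excludes $H_\infty=0$, and Eq.~(\ref{dS}) follows. For $n\le1$ the left side is nondecreasing and cannot tend to $2n\gamma/3$, so $H_\infty=0$.

Let $n>3$, and suppose that $\rho$ stays positive. Now $\Lambda$ increases, so $H_\infty>0$. Put $h=H^2-H_\infty^2>0$. Since $\Lambda=3H_\infty^2(H_\infty/H_s)^{n-3}$ and $H_s$ is bounded, there is a constant $b>0$ with $3H_\infty^2-\Lambda\ge3b\,h_s$. Thus
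\be
\frac{dh}{dN}\le-8\pi G\rho\le-3h-3b\,h_s. \label{hineq}
\ee
The delay $N-N_s$ diverges, because
\be
1=\cH_s\int_{N_s}^{N}\frac{d\tilde N}{\cH}\le\frac{H_s}{H_\infty}\left(1-e^{-(N-N_s)}\right)
\ee
and $H_s\to H_\infty$. Hence, for any $\tau>0$ and all large $N$, we have $h_s\ge h(N-\tau)$ throughout $[N,N+1]$. Equation~(\ref{hineq}) gives $h(N-\tau)\ge e^{3\tau}h(N)$. Integrating it over $[N,N+1]$ then yields $h(N)\ge3b\,e^{3\tau}h(N)$, which is false for large $\tau$. This completes the proof.

\section{Perturbations}

\subsection{The perturbed horizon}

In Newtonian gauge the metric is
\be
ds^2=a^2\left[-(1+2\Phi)d\eta^2+(1-2\Psi)d\mathbf{x}^2\right].
\ee
The first-order change of $A(O)$ is linear in the metric perturbation and invariant under rotations about $O$. We may therefore replace the perturbation by its rotational average. The average of a transverse vector mode or of a transverse traceless tensor mode is zero, so these modes do not perturb $\Lambda$. A scalar mode of wavenumber $k$ becomes its value at the centre times $j_0(kr)=\sin(kr)/(kr)$.

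In the averaged metric, the past light cone at time $\tilde\eta$ has coordinate radius
\be
r(\tilde\eta)=\eta-\tilde\eta+\int_0^{\eta-\tilde\eta}j_0(kr)\,(\Phi+\Psi)(\eta-r)\,dr.
\ee
The screen radius is the maximum over $\tilde\eta$ of $a\,r\,[1-j_0(kr)\Psi]$. The shift of the maximum does not contribute at first order. For any matter content, we obtain
\begin{align}
K\equiv\frac{\delta L}{L}={}&-j_0(k\chi)\,\Psi(\eta-\chi)\nonumber\\
&+\frac1\chi\int_0^\chi j_0(kr)\,(\Phi+\Psi)(\eta-r)\,dr. \label{K}
\end{align}
No positive power of $k$ appears. As a check, a homogeneous time shift $\alpha(\eta)$ has $\Phi=\alpha'+\cH\alpha$ and $\Psi=-\cH\alpha$, where a prime denotes $d/d\eta$. Equation~(\ref{K}) then gives $\delta L=L'\alpha$, as it must for a scalar.

From now on matter is pressureless, so that $\epsilon=\frac32(1-\Omega_e)$. The spatial components of Eq.~(\ref{field}) give $\Psi=\Phi$ and
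\be
\Phi''+3\cH\Phi'+a^2\Lambda\Phi=\tfrac12\,\nu\,a^2\Lambda K. \label{Phi}
\ee
The remaining components determine the density and the velocity. In particular, the total comoving density perturbation is $\delta\rho_c=-k^2\Phi/(4\pi Ga^2)$. With $y=\Phi+d\Phi/dN$, Eq.~(\ref{Phi}) becomes
\begin{align}
\frac{d\Phi}{dN}&=y-\Phi,\nonumber\\
\frac{dy}{dN}&=-(3-\epsilon)y+\epsilon\Phi+f,\qquad f=\tfrac32\nu\Omega_eK. \label{sys}
\end{align}
This is a linear Volterra system with delay. It has a unique solution once $\Phi$ is given on $[\eta_i,\eta_1]$. The coefficients are real, so we take $\Phi$ real and define
\be
Z=\max(|\Phi|,|y|),\qquad X(\eta)=\sup_{[\eta_i,\eta]}Z,
\ee
and $X_1=X(\eta_1)$. For the growing mode of the matter era, $X_1=|\Phi(\eta_1)|$.

\subsection{Two estimates}

The first estimate is a maximum principle. The off-diagonal coefficients of the system (\ref{sys}) are positive, so its propagator has non-negative entries. Its row sums are $0$ and $-3\Omega_e$, so the propagator has norm at most one in the maximum norm. Moreover, a constant pair $(B,B)$ is a supersolution whenever $B\ge|\nu K|/2$, and its negative is a subsolution. For $\eta_1\le\eta_a\le\eta_b$, it follows that
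\begin{align}
X(\eta_b)&\le X(\eta_a)+\int_{N_a}^{N_b}|f|\,dN, \label{max1}\\
X(\eta_b)&\le\max\Big\{X(\eta_a),\ \tfrac12\sup_{[\eta_a,\eta_b]}|\nu K|\Big\}. \label{max2}
\end{align}

The second estimate controls $K$. With $x=k\chi$, we claim that
\begin{gather}
|K|\le\mathcal B(x)\sup_{[\eta_s,\eta]}Z,\nonumber\\
\mathcal B(x)=\min\left\{\sqrt2,\ 1+\frac{x^2}{9},\ \frac{3+2\ln(\max\{x,1\})}{x}\right\}. \label{B}
\end{gather}
The last entry follows directly from Eq.~(\ref{K}) and $|j_0(t)|\le\min(1,1/t)$. For the other two, write the first term of Eq.~(\ref{K}) as the integral of a derivative in $r$:
\be
K=\frac1\chi\int_0^\chi\left[j_0\,(\Phi+r\Phi')+(j_0-\cos kr)\,\Phi\right]dr.
\ee
Here $j_0=j_0(kr)$, and the fields are evaluated at $\eta-r$. Since $\eta_+$ is increasing, $\beta\equiv r\cH(\eta-r)$ lies in $[0,1]$. Thus $\Phi+r\Phi'=(1-\beta)\Phi+\beta y$ is bounded by $Z$, and it remains to bound
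\be
w(t)=|j_0(t)|+|j_0(t)-\cos t|.
\ee
From $|j_0-\cos t|=|t\,j_1(t)|\le t^2/3$ we get $w\le1+t^2/3$, whose mean over $[0,x]$ is $1+x^2/9$. For $t\ge2$,
\be
w\le\frac{2|\sin t|}{t}+|\cos t|\le\sqrt{1+\frac4{t^2}}\le\sqrt2.
\ee
For $t\le2$ we have $w=2j_0-\cos t$, and Taylor's inequalities give
\be
w\le1+\frac{t^2}6-\frac{t^4}{40}+\frac{t^6}{720}\le1+\frac5{18}+\frac4{45}<\sqrt2.
\ee
This proves Eq.~(\ref{B}).

\subsection{Stability}

\textit{Take any pressureless solution of Sec.~IV with $M=\gamma L^n/G$ and $1<n\le3$. There is a constant $C$, depending only on the background, such that $X(\eta)\le CX_1$ for all $k$ and all future times. One can take $C=1$ if $n>3-\sqrt2$. Every mode $\Phi$ tends to zero as $t\to\infty$.}

Here $0\le\nu<2$. On any interval where $\nu\mathcal B/2$ is bounded by a number smaller than one, Eq.~(\ref{max2}) shows that $X$ is constant. This proves the claim for $\nu<\sqrt2$.

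In general, choose $x_1\in(0,8)$ with $\nu(1+x_1^2/9)<2$. Since $\mathcal B<1$ for $x\ge8$, $X$ can grow only while $x_1\le k\chi\le8$. Choose $\eta_2$ after which $\epsilon_s\le1/2$, which is possible because $\epsilon\to0$. Before $\eta_2$, Eq.~(\ref{max1}) and Gr\"onwall's inequality bound the growth independently of $k$. After $\eta_2$, we have $\chi'=1-1/\epsilon_s\le-1$. Each mode therefore crosses the window $x_1\le k\chi\le8$ at most once, in a conformal time of at most $8/k$.

Divide this crossing into at most $\lceil32/x_1\rceil$ intervals $[\eta_a,\eta_b]$, each of length at most $x_1/(4k)$. On such an interval, all points with $r\ge\chi/4$ in Eq.~(\ref{K}) lie at times no later than $\eta_a$. Hence
\be
|K|\le\tfrac12X(\eta_b)+\tfrac52X(\eta_a).
\ee
By Eq.~(\ref{max2}), $X(\eta_b)\le5X(\eta_a)$. The total growth after $\eta_2$ is at most $5^{\lceil32/x_1\rceil}$, whatever $k$ is.

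Finally, let $Z_\infty=\limsup Z$, which is finite. At late times $k\chi\to0$ and $a_s\to\infty$, so $\limsup|K|\le Z_\infty$. Since $\epsilon\to0$ and $\Omega_e\to1$, the system (\ref{sys}) gives
\be
\limsup|\Phi|\le\limsup|y|\le\nu Z_\infty/2.
\ee
As $\nu<2$, this forces $Z_\infty=0$.

\subsection{Distance from $\Lambda$CDM}

We now allow any MHR. Let the background obey Eqs.~(\ref{Fr}) with $p=0$ and $\rho>0$, from $a_i=a(\eta_i)$ to the present value $a=1$. Let $\Lambda(\eta)$ be positive and nonincreasing there. By Sec.~IV, this includes the pressureless histories of \cite{GS} with $n\le3$ and $\rho_\Lambda\ge0$. Define
\be
\mu=1-\frac{a_i^3\rho(a_i)}{\rho_0}=\frac1{\rho_0}\int_{a_i}^1a^3\,|d\rho_e|, \label{mu}
\ee
the fraction of the present matter created since $a_i$. Let $H_\Lambda$ describe $\Lambda$CDM with the same $H_0$ and $\Omega_m$. Let $\Phi_\Lambda$ be its potential, with the same values of $\Phi$ and $y$ at $\eta_1$. We compare the two models at equal $a$.

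\textit{For all $k$, and at all times from $\eta_1$ to the present,}
\begin{gather}
(1-\mu)H_\Lambda^2\le H^2\le H_\Lambda^2, \label{Hb}\\
|\Phi-\Phi_\Lambda|\le\left[(1-\mu)^{-1-\sqrt2/(1-\mu)}-1\right]X_1. \label{Pb}
\end{gather}
\textit{In particular, $|\Phi-\Phi_\Lambda|\le3\mu X_1$ whenever $\mu\le0.05$.}

The lower bound in Eq.~(\ref{Hb}) follows from $a^3\rho\ge(1-\mu)\rho_0$ and $\Lambda\ge\Lambda_0$. The upper bound follows by integrating Eq.~(\ref{cont}):
\be
H^2-H_\Lambda^2=-\frac{8\pi G}3\int_a^1\left(\frac{\tilde a^3}{a^3}-1\right)|d\rho_e|\le0.
\ee
Together with $\Lambda\ge\Lambda_0$, this gives $\epsilon\le\epsilon_\Lambda$. Setting $\hat\mu=-\ln(1-\mu)$, we obtain
\be
\int_{N_1}^0|\epsilon-\epsilon_\Lambda|\,dN=\ln\frac{H_\Lambda}{H}\bigg|_{N_1}\le\frac{\hat\mu}2. \label{eps}
\ee

Next, let $\Gamma=d\ln(a^3\rho)/dN\ge0$, so that $\int\Gamma\,dN\le\hat\mu$. Equations~(\ref{Fr}), (\ref{cont}) and (\ref{mean}) give
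\be
\tfrac32\nu\Omega_e=\Gamma\,\epsilon\,\cH\chi.
\ee
Write $\epsilon=\frac32a^3\rho/[a^3(\rho+\rho_e)]$. The denominator is increasing, since its $N$-derivative is $3a^3\rho_e$. The numerator grows by at most a factor $1/(1-\mu)$. Hence $\epsilon(\tilde\eta)\ge(1-\mu)\epsilon(\eta)$ for $\tilde\eta\le\eta$, and Eq.~(\ref{mean}) yields $\epsilon\cH\chi\le1/(1-\mu)$. By Eq.~(\ref{B}),
\be
|f|\le q\,\Gamma X,\qquad q=\frac{\sqrt2}{1-\mu}.
\ee
Equation~(\ref{max1}) and Gr\"onwall's inequality then give
\be
\int_{N_1}^0|f|\,dN\le(e^{q\hat\mu}-1)X_1. \label{fint}
\ee

The difference $(\Phi-\Phi_\Lambda,\,y-y_\Lambda)$ starts from zero and obeys the system (\ref{sys}) with source $f+(\epsilon-\epsilon_\Lambda)(\Phi_\Lambda+y_\Lambda)$. The maximum principle gives $|\Phi_\Lambda|,|y_\Lambda|\le X_1$. Since the propagator has norm at most one, Eqs.~(\ref{eps}) and (\ref{fint}) imply
\be
|\Phi-\Phi_\Lambda|\le(e^{q\hat\mu}-1+\hat\mu)X_1\le(e^{(1+q)\hat\mu}-1)X_1,
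\ee
which is Eq.~(\ref{Pb}). The bracket in Eq.~(\ref{Pb}) is a power series in $\mu$ with positive coefficients and no constant term. It is smaller than $0.14$ at $\mu=0.05$, which gives the last claim.

Small $\mu$ is also necessary for closeness to $\Lambda$CDM. By Eq.~(\ref{mu}), $H^2/H_\Lambda^2\le(1-\mu)/(1-\Omega_e)$ at $a_i$. The lower bound in Eq.~(\ref{Hb}) is therefore attained in the limit $\Omega_e(a_i)\to0$.

\section{Discussion}

\texttt{Case $n=3$.} Equation~(\ref{field}) is Einstein's equation with $\Lambda=6\gamma$. The equivalence found in \cite{GS} for the background thus holds without symmetry. By Sec.~III, up to an additive constant in $M$, no other MHR conserves matter.

\texttt{Case $1<n<3$.} The pure power law produces the asymptotic cosmological constant $3H_\infty^2$ of Eq.~(\ref{dS}), and the potential stays bounded on all scales. Inside the horizon, Eq.~(\ref{B}) shows that the source $f$ is $O(\ln k/k)$ relative to $X$ on any finite time interval. In the limit of large $k$, the mass excess $m=a^3\delta\rho_c\propto a\Phi$ therefore obeys
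\be
\ddot m+2H\dot m=4\pi G\rho\,m.
\ee
The smoothness of the entropic term, assumed in \cite{DG}, is here a consequence of the field equations.

The local completion $L=3/\Theta$ of \cite{DA} behaves differently. For pressureless matter with velocity potential $v$, one has $\delta\Theta/\Theta=-y-k^2v/(3\cH)$, and the momentum constraint is $y=-\epsilon\cH v$. The system (\ref{sys}) then holds with
\be
K_{\rm loc}=\left(1-\frac{k^2}{3\epsilon\cH^2}\right)y.
\ee
Fix $n<3$ and a finite time interval. For large $k$ this term only adds damping, so $Z\le X_1$. The damping rate is proportional to $k^2$, so $y\to0$ for $N>N_1$ as $k\to\infty$. It follows that
\be
\Phi\to\Phi(\eta_1)\,a(\eta_1)/a.
\ee
Growth stops on small scales, however close $n$ is to $3$. No bound that vanishes as $n\to3$ can hold uniformly in $k$ for that completion.

The two completions can be compared on the same background. For $L=1/H$, $p=0$ and $\rho_\Lambda=0$, Eqs.~(\ref{Fr}) integrate to
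\be
(H/H_0)^{n-1}=1-\Omega_m+\Omega_ma^{-3(n-1)/2}.
\ee
Hence $\mu\le1-\Omega_m^{(3-n)/(n-1)}$. For $n=2.99$ and the value $\Omega_m=0.318$ of \cite{GS}, this gives $\mu<0.0058$. With the light-cone horizon, the potential then stays within $0.018X_1$ of $\Lambda$CDM on every scale. With the local one, it decays as $1/a$ on small enough scales.

\texttt{Cases $n\le1$ and $n>3$.} The pure power law has no de Sitter future for $n\le1$, and it exhausts the matter density for $n>3$.

\texttt{Case of small $\gamma$.} In these fits of \cite{GS}, the acceleration is driven by the constant $\rho_\Lambda$ of Eq.~(\ref{two}). Let $\Omega_n=\frac23n\gamma H_0^{1-n}$ be the present density parameter of $\rho_n$. For $n\le3$, the bound $\epsilon\le3/2$ gives $|d\ln\rho_n/dN|\le\frac32(3-n)$. Equation~(\ref{mu}) then yields
\be
\mu\le\frac{3-n}{n-1}\,\frac{\Omega_n}{\Omega_m}\left(1-a_i^{3(n-1)/2}\right). \label{small}
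\ee
At $n=1$ the right side is $3(\Omega_n/\Omega_m)\ln(1/a_i)$. Equations~(\ref{Hb}), (\ref{Pb}) and (\ref{small}) give an analytic counterpart of the empirical condition $\log\gamma<-3$. It does not depend on the units of $\gamma$, and it also controls the perturbations. For example, $n=1$, $\gamma=10^{-4}$, $\Omega_m=0.318$ and $a_i=10^{-2}$ give $\mu<0.003$ and $|\Phi-\Phi_\Lambda|<0.009X_1$.

\section{Conclusions}

Placing the MHR on the past light cone turns entropic cosmology into a covariant theory in which $L$ remains the radius of a horizon. The cubic MHR is the only one that conserves matter. Among pure power laws, exactly those with $1<n\le3$ keep a positive density and end in de Sitter space, and all of them have a bounded linear potential on every scale. The distance from $\Lambda$CDM, for both the expansion rate and the potential, is controlled by the single number $\mu$. This establishes, in the light-cone theory, the closeness of perturbations anticipated in \cite{GS}, which fails for the local completion.

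These results have limits. Like the original entropic force equations, Eq.~(\ref{field}) is postulated rather than derived from an action, and it does not predict $\gamma$. The consequences of Eq.~(\ref{grad}) assume anti-trapped screens, and we have not studied the nonlinear Cauchy problem. The background analysis and Eq.~(\ref{K}) allow radiation, but the bounds on perturbations are proved for pressureless matter only. We have made no fit to data. Including Eq.~(\ref{K}) in a Boltzmann code is the natural next step.

\end{document}
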